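\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha}
\newcommand{\q}{{\bf q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{\bf Multiplicities and rapidity intervals in the hard Pomeron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the statistical structure of the gluon ladder that makes up the hard Pomeron. At fixed coupling and high energy the multiplicity is not Poissonian, but obeys KNO scaling with a scaling function that we determine exactly, both for massive gluons and for minijets in the massless theory. For the massive ladder we obtain in closed form, at weak coupling, the fraction of the cross section in which all rapidity intervals exceed $\delta$. We also prove that these multiregge configurations grow at most as $s^{0.103/\delta}$, for any fixed or running coupling.
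\end{abstract}

\section{Introduction}

Regge theory attributes the rise of cross sections with energy to Pomeron exchange. In perturbative QCD the Pomeron appears, at leading logarithmic order, as a ladder of reggeized gluons \cite{BFKL}. The sum over all ladders obeys the BFKL equation and is well understood. Much less is known about the individual ladders, which describe the final state. One would like to know how many gluons they contain, and whether these gluons are as far apart in rapidity as the multiregge kinematics of the derivation demands.

Haakman, Kancheli and Koch \cite{HKK} addressed these questions with an approximate Monte Carlo algorithm. They recovered the main BFKL features and observed that the rapidity intervals inside the ladder are not large. Later numerical work is more accurate and includes higher orders \cite{MC}. The analytical results known to us concern the mean gluon density \cite{Ryskin}, expansions of the mean and variance of the multiplicity \cite{EW}, and the regime of a very low momentum threshold, where the distribution is nearly Poissonian \cite{ASS}. A Poisson law for a single Pomeron is also used in recent studies of multiplicity and entropy \cite{Poisson}.

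In this paper we treat the ladder of Ref.~\cite{HKK} analytically, keeping the full kernel. At fixed coupling we find the high energy limit of the whole multiplicity distribution and of the distribution of the shortest rapidity interval. We also turn the numerical observation of Ref.~\cite{HKK} into an inequality that holds at every energy and for any coupling: ladders whose intervals all exceed one unit cannot give an intercept above $1.103$. The work closest to our method is Refs.~\cite{MO,PSY}, where massless BFKL evolution is written as a random walk, and Ref.~\cite{LLS} on the spectrum of the massive kernel. Those papers study the Green function, while we study the emitted gluons.

\section{The BFKL Pomeron}

We first fix the notation. A ladder with $n$ rungs between particles $A$ and $B$ has transverse momenta $\q_1,\dots,\q_{n+1}$ and rapidity intervals $\delta y_1,\dots,\delta y_{n+1}\ge0$, which add up to $Y\sim\log s$. Its weight is
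\begin{equation}
d\sigma_n=\Phi_A(\q_1)\Phi_B(\q_{n+1})\,\delta\Big(Y-\sum_i\delta y_i\Big)
\prod_{i=1}^{n+1}\frac{d\delta y_i\,d^2\q_i}{\pi}\,e^{-\lambda(\q_i)\delta y_i}
\prod_{i=1}^{n}\frac{\ab(\q_{i+1})}{(\q_i-\q_{i+1})^2+\mu^2}\,,
\label{ladder}
\end{equation}
where $\mu$ is the gluon mass, $\ab=N_c\alpha_s/\pi$, and $\lambda=-2\epsilon$ is given by the gluon trajectory,
\begin{equation}
\lambda(\q)=\frac{\q^2+\mu^2}{2}\int\frac{d^2\q'}{\pi}\,
\frac{\ab(\q')}{(\q'^2+\mu^2)\,[(\q-\q')^2+\mu^2]}\,.
\label{traj}
\end{equation}
The vertex, the trajectory and the argument of the coupling are those of Eqs.~(13) and (14) of Ref.~\cite{HKK}. The coupling may be any bounded positive function. The impact factors are assumed rotation invariant and nonzero, with $0\le\Phi_{A,B}\le C/(\q^2+\mu^2)$. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

We write $\sigma[F]=\sum_n\int F\,d\sigma_n$ for an observable $F$, $\sigma=\sigma[1]$ for the total cross section, and $\av F=\sigma[F]/\sigma$. For fixed coupling, the BFKL eigenvalue $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$ defines
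\begin{equation}
\chi(\tfrac12+\nu)=\chi_0+D\nu^2+O(\nu^4),\qquad \chi_0=4\log2,\quad D=14\zeta(3),\quad
\Delta=\ab\chi_0,\quad B=\ab D .
\end{equation}
The following features are known.
\begin{itemize}
\item {\it Energy dependence:}\\
For $\mu=0$ one has $\sigma\sim Y^{-1/2}e^{\Delta Y}$. Neither an infrared cutoff \cite{MFR} nor a gluon mass \cite{LLS} changes $\Delta$.
\item {\it Diffusion and gluon density:}\\
For $\mu=0$, $\log\q^2$ performs a random walk with variance $2B$ per unit rapidity. The density of emitted gluons at rapidity $y$ is proportional to $\sqrt{y(Y-y)/Y}$ \cite{Ryskin,HKK}.
\item {\it Rapidity cuts:}\\
If a minimal separation $\delta$ is imposed on real and virtual gluons alike, $\Delta$ is replaced by the root of $\omega=\Delta e^{-\omega\delta}$ \cite{Schmidt}. This defines a different resummation. We consider instead the cut $\delta y_{min}=\delta$ of Ref.~\cite{HKK}, which leaves the weights unchanged. It measures how much of $\sigma$ comes from multiregge configurations.
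\end{itemize}

\section{Markov process approach for the Pomeron}

The probability of a rung depends on the total weight of the ladder beyond it. In Ref.~\cite{HKK} this weight was approximated by a constant. We take it into account by multiplying the vertices with factors that cancel along the ladder (a Doob transformation). We use two such factors. The first gives bounds for any coupling, and the second gives the asymptotic behavior at fixed coupling.

\medskip\noindent{\it Arbitrary coupling.}
Eq.~(\ref{traj}) states that
\[
p(\q,\q')=\frac{\q^2+\mu^2}{2\lambda(\q)}\,\frac{\ab(\q')}{(\q'^2+\mu^2)\,[(\q-\q')^2+\mu^2]}
\]
is a probability density with respect to $d^2\q'/\pi$. This is the bootstrap relation \cite{BFKL}, whose use with a running coupling goes back to Ref.~\cite{Braun}. Let $\E^0_\q$ be the average over the process that starts at $\q$, jumps at rate $\lambda$, and chooses its new momentum according to $p$. Each vertex in Eq.~(\ref{ladder}) equals $2\lambda(\q)\,p(\q,\q')\,(\q'^2+\mu^2)/(\q^2+\mu^2)$, and the last ratios cancel in the product except at the ends. For $F\ge0$ we therefore have
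\begin{equation}
\sigma[F]\le\sigma_*\sup_\q\E^0_\q\big[2^nF;\,n<\infty\big],\qquad
\sigma_*=\sup_\q\big[(\q^2+\mu^2)\Phi_B\big]\int\frac{d^2\q}{\pi}\frac{\Phi_A}{\q^2+\mu^2}\,.
\label{boot}
\end{equation}
The constant $\sigma_*$ does not depend on $Y$. For $\Phi_B\propto1/(\q^2+\mu^2)$ it is the Born cross section.

\medskip\noindent{\it The kernel at fixed coupling.}
In the rest of this section $\ab$ is constant. We set $\mu=1$ and use
\[
t=\ab y,\quad\tau=\ab Y,\quad u=\log(1+\q^2),\quad\eta=e^{-u},\quad T=\lambda/\ab,\quad r=T+\chi_0 .
\]
With $g^{A,B}=e^{u/2}\Phi_{A,B}\le Ce^{-u/2}$, the azimuthal integrations turn Eq.~(\ref{ladder}) into
\begin{gather}
d\sigma_n=e^{\Delta Y}g^A(u_1)\,g^B(u_{n+1})\,\delta\Big(\tau-\sum_it_i\Big)
\prod_{i=1}^{n+1}dt_i\,du_i\,e^{-r(u_i)t_i}\prod_{i=1}^nK(u_i,u_{i+1}),
\label{radial}\\
K(u,u')=\Big[4\sinh^2\tfrac{u-u'}2+2e^{-u}+2e^{-u'}-3e^{-u-u'}\Big]^{-1/2}.\nonumber
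\end{gather}
The kernel is symmetric, and $K\ge1/4$ for $|u-u'|\le2$. Define $\cL f=\int_0^\infty Kf\,du'-rf$ and $V=-\cL1$. We claim that, for all $u\ge0$ and uniformly in complex $|\nu|\le1/4$,
\begin{equation}
V\ge\tfrac14e^{-u/2},\qquad
\cL e^{\nu u}=\big[\chi(\tfrac12+\nu)-\chi_0\big]e^{\nu u}+O(e^{-u/2}).
\label{key}
\end{equation}
The positivity of $V$ was checked numerically in Ref.~\cite{LLS}, from which we take the trial function $(1+\q^2)^{-1/2}$.

To prove Eq.~(\ref{key}), we combine the denominators in the $\q'$ integral with a Feynman parameter. With $\gamma=\frac12-\nu$ this gives
\[
\int Ke^{\nu u'}du'=e^{\nu u}I_\gamma,\qquad T=\tfrac12I_1,\qquad
I_\gamma=\int_0^1\frac{x^{\gamma-1}dx}{M^\gamma},\qquad M=\eta+(1-\eta)x(1-x).
\]
Put $a=\eta+(1-\eta)x\ge x$ and $b=1-(1-\eta)x\ge1-x$. Multiplying out, one finds
\[
ab\le M\le(1+\eta)ab,\qquad M\le\frac{(x+\eta)(1-x+\eta)}{1+\eta}\,.
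\]
Since $\int_0^1dx/(2ab)=u/(1-\eta^2)$, the first pair of inequalities gives $T=u+O((1+u)\eta)$. The last inequality, together with $(1+\eta)\log(1+\eta)\ge\eta$, gives
\[
T\ge\frac{1+\eta}{1+2\eta}\,[u+\log(1+\eta)]\ge u-\frac{\eta(u-1)}{1+2\eta}\ge u-2e^{-3/2}\sqrt\eta .
\]
Next, $I_{1/2}\le\int_0^1(xa)^{-1/2}dx+\int_0^1(b^{-1/2}-1)\,dx/x$. The second integral equals $2\log2-2\log(1+\sqrt\eta)$. The first equals $2\sum_{m\ge0}(1-\eta)^m/(2m+1)$, which exceeds $u+2\log2$ by
\[
\sum_{m\ge1}\frac{1-(1-\eta)^m}{m(2m+1)}\le\frac23\sum_{m\ge1}\frac{1-(1-\eta)^m}{m(m+1)}
=\frac23\,\frac u{e^u-1}\le\frac23\sqrt\eta .
\]
Using $\log(1+\sqrt\eta)\ge\sqrt\eta\log2$, we obtain
\[
V=\chi_0+T-I_{1/2}\ge\big(2\log2-\tfrac23-2e^{-3/2}\big)\sqrt\eta>\tfrac14\sqrt\eta .
\]

For the second claim we replace $M$ by $ab$ and write $b^{-\gamma}=1+(b^{-\gamma}-1)$. In the first term we use $a=(x+\eta)(1+O(\eta))$ and substitute $v=x/(x+\eta)$. In the second we use $(x/a)^\gamma=1+O(\eta(1-x)/a)$ and $|b^{-\gamma}-1|\le Cx(1-x)^{-3/4}$, and substitute $v=1-b$. Each replacement costs $O((1+u)\eta)$, so
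\[
I_\gamma=\int_0^{1/(1+\eta)}\frac{v^{\gamma-1}dv}{1-v}+\int_0^{1-\eta}\frac{(1-v)^{-\gamma}-1}{v}\,dv+O((1+u)\eta)
=u+\chi(\gamma)+O(\eta^{1-{\rm Re}\,\gamma}).
\]
Subtracting $r$ and multiplying by $e^{\nu u}$ completes the proof of Eq.~(\ref{key}). Cauchy's formula in $\nu$ then yields
\begin{equation}
\cL u^m=D\,m(m-1)u^{m-2}+(\text{polynomial of degree}\le m-4)+O(e^{-u/2}).
\label{powers}
\end{equation}

\medskip\noindent{\it The Markov process.}
By Eqs.~(\ref{key}) and (\ref{powers}) there is a $C_0$ with $|\cL u|\le C_0V$. The positive operator $Q=r^{-1}K$ thus satisfies $Q(u+C_0)\le u+C_0$ and $Q(u-C_0)\ge u-C_0$. The iterates $Q^m(u+C_0)$ therefore decrease to a function $h\ge0$ with
\begin{equation}
\cL h=0,\qquad|h-u|\le C_0,\qquad c(1+u)\le h\le C(1+u).
\end{equation}
At small $u$ the lower bound follows from $h=Qh\ge Q\max(u-C_0,0)$.

Let $u_t$ be the process that jumps from $u$ to $u'$ at the rate $K(u,u')h(u')/h(u)$, and let $\E_u$ be its average. The total jump rate is exactly $r(u)=u+O(1)$, because $\cL h=0$. Eq.~(\ref{radial}) now reads
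\begin{equation}
\sigma[F]=e^{\Delta Y}\int du\,h(u)\,g^A(u)\;\E_u\Big[F\,\frac{g^B(u_\tau)}{h(u_\tau)}\Big].
\label{markov}
\end{equation}
The generator of the process is $\mathcal Gf=\cL(hf)/h$. Take $f_0=1$ and $f_m=u^{2m+1}/h=u^{2m}+O((1+u)^{2m-1})$ for $m\ge1$. Eq.~(\ref{powers}) gives
\begin{equation}
\mathcal Gf_m=2m(2m+1)Df_{m-1}+O\big((1+u)^{2m-3}\big).
\label{gen}
\end{equation}
In particular $\mathcal Gf_m\le C(1+f_{m-1})$. For $m=1$ this excludes infinitely many jumps in a finite time. Integration over $t$ and induction on $m$ give
\begin{equation}
\E_u\,u_t^{2m}\le C_m(1+u^2+t)^m .
\label{mom}
\end{equation}

\medskip\noindent{\it Decay of the Green function.}
To control the end point factor in Eq.~(\ref{markov}), we study
\[
g_t=e^{t\cL}g=h\,\E_u[(g/h)(u_t)],\qquad 0\le g\le Ce^{-u/2}.
\]
The operator $e^{t\cL}$ is symmetric, and $e^{t\cL}1\le1$ because $V\ge0$. By the symmetry, $hg_t$ is the density of $u_t$ for the initial density $hg$, so $N=\int hg_t\,du$ is conserved. Also $g_t$ is bounded and has all moments, which justifies the identity
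\[
\frac d{dt}\|g_t\|^2=-2\cE,\qquad
\cE=\frac12\iint K\,[g_t(u)-g_t(u')]^2du\,du'+\int Vg_t^2\,du
\]
for the $L^2$ norm. We follow the method of Nash \cite{Nash}. Let $\bar g_j$ be the mean of $g_t$ on $[j,j+1]$, and $\bar g$ the corresponding step function. The lower bounds on $K$ and $V$ imply
\begin{equation}
\|g_t-\bar g\|^2+\bar g_0^2+\sum_j(\bar g_{j+1}-\bar g_j)^2\le C\cE .
\label{cells}
\end{equation}
Group the cells into blocks of length $L$. By the Schwarz inequality the first block contributes at most $CL^2\cE$ to $\sum\bar g_j^2$. Any other block contributes at most $L^2\sum(\bar g_{j+1}-\bar g_j)^2+L^{-1}(\sum\bar g_j)^2$, with the sums taken over that block. Since $\sum_{j\ge L}\bar g_j\le CN/L$,
\[
\|g_t\|^2\le C\,(L^2\cE+N^2L^{-3}).
\]
We choose the smallest integer $L$ for which the last term is at most half the left side. Then $\cE\ge c\|g_t\|^{10/3}$, and integration gives the first of the bounds
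\begin{equation}
\|g_t\|^2\le C(1+t)^{-3/2},\qquad\cE\le Ct^{-5/2},\qquad g_t(u)\le C\,h(u)\,(1+t)^{-3/2}.
\label{decay}
\end{equation}
Its constant depends only on upper bounds for $N$ and $\|g\|$. The second bound follows because $\|g_t\|^2$ is convex in $t$, so that $t\cE\le\|g_{t/2}\|^2$.

For the third bound, note that the rate $Kh(u')/h(u)$ is at least $c$ for $u'\in[u,u+1]$. Part of the jumps can thus be generated by a clock of constant rate $c$, which shifts $u$ by a uniform random amount in $[0,1]$. Conditioning on its first ring, we get
\[
\frac{g_t(u)}{h(u)}\le e^{-ct/2}\sup\frac gh+\sup_{v\ge0,\ t'\ge t/2}\int e_v\,g_{t'}\,du,\qquad e_v=\frac{1_{[v,v+1]}}h .
\]
The integral is at most $\|e^{t'\cL/2}e_v\|\,\|g_{t'/2}\|$. The first bound applies to both factors, uniformly in $v$, and gives the third.

\medskip\noindent{\it The scaling limit.}
Taking $g=h1_{[0,L]}$ in the third bound shows that the probability of $u_t\le L$ tends to zero uniformly in the starting point. Hence the remainder in Eq.~(\ref{gen}) contributes $o(t)$ to $\E_uf_1(u_t)$. For $m\ge2$ it contributes $o((u^2+t)^m)$ to $\E_uf_m(u_t)$, by Eq.~(\ref{mom}).

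Without the remainder, Eq.~(\ref{gen}) is the action of $D\nabla^2$ on $|{\bf Z}|^{2m}$ in three dimensions. Let ${\bf Z}_t$ be the corresponding Brownian motion, with $|{\bf Z}_0|=u$. Induction on $m$ gives
\[
\E_u\,u_t^{2m}=\E\,|{\bf Z}_t|^{2m}+o\big((u^2+t)^m\big)\qquad(t\to\infty),
\]
uniformly in $u$. The first term is a homogeneous polynomial in $u^2$ and $t$, so the formula can be iterated with the Markov property. All joint moments of $u_{s\tau}^2/\tau$ at fixed fractions $s$ therefore tend to those of $|{\bf Z}_s|^2$ with ${\bf Z}_0=0$. The latter variables have finite exponential moments, so the joint distributions converge as well. This use of moments is due to Lamperti \cite{Lamperti}.

In particular $\hat g_t(x)=t\,g_t(x\sqrt t)$ converges weakly on $x>0$:
\begin{equation}
\hat g_t(x)\longrightarrow\frac{N\,x\,e^{-x^2/4D}}{\sqrt{4\pi D^3}}\,.
\label{local}
\end{equation}
The convergence also holds in $L^2(dx)$. Indeed, by Eqs.~(\ref{cells}) and (\ref{decay}), replacing $g_t$ by $\bar g$ changes $\hat g_t$ by $O(t^{-1/2})$ in norm, and $t|\bar g_i-\bar g_j|\le C(|i-j|/\sqrt t)^{1/2}$. The rescaled step functions are thus asymptotically equicontinuous, and they converge uniformly on bounded intervals. The tails are uniformly small, because $\hat g_t\le C(1+x)$ by Eq.~(\ref{decay}) and $\int x^3\hat g_t\,dx\le C$ by Eq.~(\ref{mom}).

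The derivation also covers the complete kernel of the gauge theory with a Higgs mass \cite{LLS}, in which the rungs include scalars. There one subtracts $c_He^{-(u+u')/2}$ from $K$, with $c_H=(N_c^2+1)/2N_c^2\le5/8$. The identity
\[
4(1+q^2)(1+q'^2)-3[1+(q+q')^2]=(2qq'-1)^2+(q-q')^2
\]
shows that the new kernel lies between $K/6$ and $K$. The subtraction increases $V$ and changes $\cL e^{\nu u}$ by $O(e^{-u/2})$, so Eq.~(\ref{key}) remains valid.

\section{Results and Discussion}

We begin with the features listed in Section 2, for fixed coupling and $Y\to\infty$, and then turn to the new observables.

\medskip\noindent{\it Cross section and transverse momenta.}
Let $N_{A,B}=\int hg^{A,B}du$. Inserting Eq.~(\ref{local}) into $\sigma=e^{\Delta Y}\int g^A_{\tau/2}\,g^B_{\tau/2}\,du$, we find
\begin{equation}
\sigma=\frac{N_AN_B\,e^{\Delta Y}}{\sqrt{4\pi(BY)^3}}\,[1+o(1)].
\label{sigma}
\end{equation}
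This is the behavior expected for an absorbing infrared boundary, and it agrees with the numerical eigenfunctions of Ref.~\cite{LLS}.

Define $U(s)=u_{s\tau}/\sqrt{2BY}$, where from now on $s=y/Y$. By Eq.~(\ref{markov}), the part of the ladder up to $s<1$ is distributed as the Markov process with initial density $hg^A/N_A$, reweighted by
\begin{equation}
W_s=\frac{N_A\,e^{\Delta Y}}{\sigma}\,\frac{g^B_{(1-s)\tau}(u_{s\tau})}{h(u_{s\tau})}
\simeq(1-s)^{-3/2}\exp\Big[-\frac{U(s)^2}{2(1-s)}\Big].
\label{W}
\end{equation}
The mean absolute difference between the two sides tends to zero. To see this, integrate it against the density $hg^A_{s\tau}/N_A$ and apply the Schwarz inequality with Eqs.~(\ref{decay})--(\ref{sigma}).

The right side of Eq.~(\ref{W}) is the factor that turns a standard three-dimensional Brownian motion into a bridge ${\bf X}(s)$ with ${\bf X}(0)={\bf X}(1)=0$. The joint distributions of $U(s)$ thus tend to those of $R(s)=|{\bf X}(s)|$, which is the normalized Brownian excursion \cite{RY}.

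Moreover $W_{1/2}\le C$ by Eq.~(\ref{decay}), and the ladder can be read from either end. Any bound on the mean of a positive quantity for the Markov process therefore holds, up to a constant, for each half of the ladder. In particular the moments of $U(s)$ are bounded uniformly in $s$ and $\tau$. It follows that $\av{|U^j(s)-U^j(s')|}$ tends to its value for the continuous process $R$. Riemann sums then approximate the integrals of $U^j$ with a limiting mean error that vanishes with the mesh. Hence
\begin{equation}
\int_0^1U^j\,ds\longrightarrow\int_0^1R^j\,ds\qquad(j=1,2)
\label{areas}
\end{equation}
in distribution. The same holds on any subinterval.

\medskip\noindent{\it Multiplicity distribution.}
Let $\Lambda=\int r(u_t)\,dt$ be the integrated jump rate. For the Markov process $n-\Lambda$ is a martingale, so $\E(n-\Lambda)^2=\E\Lambda$. A jump increases $n^m$ by at most $m(n+1)^{m-1}$, so also $\E n^m\le m\,\E[(n+1)^{m-1}\Lambda]$. We apply H\"older's inequality and Eq.~(\ref{mom}), first stopping at a finite $n$, and transfer the bounds to the two halves of the ladder. This gives
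\begin{equation}
\av{(n-\Lambda)^2}\le C\tau^{3/2},\qquad\av{n^m}\le C_m\tau^{3m/2}.
\label{count}
\end{equation}
Since $r=u+O(1)$, Eq.~(\ref{areas}) yields our first main result:
\begin{equation}
\boxed{\ \frac n{\ab Y\sqrt{2BY}}\longrightarrow\mathcal A=\int_0^1R(s)\,ds\ }
\label{airy}
\end{equation}
in distribution and with all moments.

The law of $\mathcal A$ is the Airy distribution \cite{Janson}. Its first three moments are $\sqrt{\pi/8}$, $5/12$ and $15\sqrt{2\pi}/128$. In terms of the zeros $-a_j$ of the Airy function,
\[
\E\,e^{-x\mathcal A}=\sqrt{2\pi}\,x\sum_{j\ge1}\exp\big(-2^{-1/3}a_jx^{2/3}\big).
\]
A single Pomeron thus obeys KNO scaling \cite{KNO}, with a scaling function that does not depend on the coupling, the gluon mass or the colliding particles. In particular
\begin{equation}
\av n\simeq\tfrac12\ab Y\sqrt{\pi BY},\qquad
\frac{\av{n^2}}{\av n^2}\to\frac{10}{3\pi},\qquad
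\frac{\av{n^3}}{\av n^3}\to\frac{15}{4\pi}.
\end{equation}
For a Poisson law both ratios would tend to one. The additional width arises because the emission rate follows $\log\q^2$, whose fluctuations are correlated over the whole ladder.

The same argument applies to any fixed fraction of the rapidity range. With $\E R(s)=\sqrt{8s(1-s)/\pi}$, the mean number of gluons there is asymptotically the integral of
\begin{equation}
\rho(y)=4\ab\sqrt{\frac{B\,y(Y-y)}{\pi Y}}\simeq8.6\,\alpha_s^{3/2}\sqrt{\frac{y(Y-y)}Y}\qquad(N_c=3).
\label{rho}
\end{equation}
The fits of Ref.~\cite{HKK} correspond to a coefficient near $2$ instead of $8.6$. Their rapidities are moderate, and their $n$ is fixed in the step where the weight of the remaining ladder is taken constant. According to Eqs.~(\ref{markov}) and (\ref{W}), the correct factor for $y\ll Y$ is $e^{-\Delta y}h(u)e^{-u/2}$. We have not determined how much of the difference is due to each cause.

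\medskip\noindent{\it Minijets in the massless theory.}
Now take $\mu\to0$ first, and let $n$ count the gluons with transverse momentum above a fixed $k_0$. We put $u=\log(\q^2/k_0^2)$ and assume $g^{A,B}=|\q|\Phi_{A,B}\le Ce^{-c|u|}$. The ladder is then described by Eq.~(\ref{markov}) with $h=1$ and the jump rate $|\q|\,d^2\q'/[\pi|\q'|(\q-\q')^2]$. The process $u_t$ has independent increments with characteristic function $\exp\{t[\chi(\frac12+i\nu)-\chi_0]\}$ \cite{MO,PSY}. It therefore obeys Eq.~(\ref{mom}) and tends to a one-dimensional Brownian motion.

Since $\chi_0-\chi(\frac12+i\nu)\ge c\log(1+\nu^2)$, dominated convergence in the Fourier integral gives
\[
\sqrt{4\pi Dt}\;g_t(u)=Ne^{-u^2/4Dt}+o(1)
\]
uniformly in $u$. The weight $W_s$ is again bounded. It obeys Eq.~(\ref{W}) with the prefactor $(1-s)^{-1/2}$, so $U$ tends to a one-dimensional bridge $X(s)$.

Emissions with $|\q-\q'|>|\q|/2$ have a constant total rate. For the others $|\q|/|\q'|=1+O(|\q-\q'|/|\q|)$. The rate of counted emissions is therefore $\max(u,0)+O(1)$. The steps leading to Eq.~(\ref{airy}) now give, again with all moments,
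\begin{equation}
\boxed{\ \frac n{\ab Y\sqrt{2BY}}\longrightarrow\int_0^1\max(X(s),0)\,ds\ }
\label{massless}
\end{equation}
This area has mean $\sqrt{\pi/128}$ and second moment $1/20$ \cite{Janson,PW}. Hence
\[
\frac{\av{n^2}}{\av n^2}\to\frac{32}{5\pi}\simeq2.04 ,
\]
and the dispersion of the minijet number is as large as its mean. The density is one quarter of Eq.~(\ref{rho}). There is no conflict with Ref.~\cite{ASS}, where the Poisson form is approached by lowering $k_0$ at fixed $Y$.

\medskip\noindent{\it The shortest rapidity interval.}
We return to $\mu>0$. Let $\sigma_\delta$ be the part of $\sigma$ in which all intervals exceed $\delta$. Put $d=\ab\delta$, $\theta=(n+1)d/\tau$ and $S=\sum_ir(u_i)$. The substitution $t_i\to d+(1-\theta)t_i$ maps the ladders with $\theta<1$ onto those that pass the cut. Its Jacobian is $(1-\theta)^n$, so Eq.~(\ref{radial}) gives the exact relation
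\begin{equation}
\frac{\sigma_\delta}\sigma=\av{1_{\theta<1}\,(1-\theta)^n\,e^{\theta\Lambda-dS}}.
\label{shift}
\end{equation}
Let $\tau\to\infty$ at fixed $z^2=4D\tau^2d$. By Eq.~(\ref{count}), $\theta$ is of order $\tau^{-3/2}$, and
\[
n\log(1-\theta)+\theta\Lambda=\theta(\Lambda-n)+O(n\theta^2)\longrightarrow0
\]
in probability. For the Markov process, the sum of $r$ over completed intervals differs from $\int r^2dt$ by a martingale with variance $\E\int r^3dt=O(\tau^{5/2})$. We use this for both halves of the ladder. The interval containing the midpoint adds only $O(\tau^{1/2})$ to $S$. Eq.~(\ref{areas}) then gives $dS\to\frac12z^2\int R^2ds$.

To take the limit of the average, restrict the ladders in $\sigma_\delta$ to $n+\Lambda\le L\tau^{3/2}$. This changes $\sigma_\delta/\sigma$ by at most $C/L$. On the right side of Eq.~(\ref{shift}) the restriction becomes $n+(1-\theta)\Lambda+dS\le L\tau^{3/2}$. It makes the integrand bounded, and it holds with probability at least $1-C/L$. We can thus let $\tau\to\infty$ and then $L\to\infty$.

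Each of the three components of ${\bf X}$ satisfies $\E\exp(-\frac12z^2\int X^2ds)=(z/\sinh z)^{1/2}$ \cite{RY}. We arrive at our second main result:
\begin{equation}
\boxed{\ \frac{\sigma_\delta}\sigma\longrightarrow\Big(\frac z{\sinh z}\Big)^{3/2},\qquad z=2\ab Y\sqrt{B\delta}\ }
\label{share}
\end{equation}
This limit includes weak coupling at fixed $\delta$. The multiregge share falls to one half at $z\simeq1.74$, that is, at $Y\simeq0.21\,\ab^{-3/2}\delta^{-1/2}$. Short intervals are therefore present in most ladders long before $Y\sim\alpha_s^{-3}$, where the mean interval becomes of order one \cite{HKK}.

\medskip\noindent{\it Finite energy and running coupling.}
The remaining results hold for every $Y$ and every function $\ab(\q)$. Let $n_<$ be the number of intervals among $\delta y_1,\dots,\delta y_n$ that are shorter than $\delta$. For $0\le\xi\le\frac12$ we claim
\begin{equation}
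\sigma[\xi^{n_<}]\le\sigma_*\,e^{\kappa_\xi Y/\delta},\qquad
\kappa_\xi=\max_{x>0}\Big[x-\frac x{2\xi+2(1-\xi)e^{-x}}\Big].
\label{master}
\end{equation}
Put $\omega=\kappa_\xi/\delta$ and $H_m(Y)=\sup_\q\E^0_\q[2^n\xi^{n_<};\,n<m]$. By Eq.~(\ref{boot}) it suffices to show $H_m(Y)\le e^{\omega Y}$ for all $m$. This is true for $H_0=0$. If it holds for $m$, conditioning on the first jump gives
\[
H_{m+1}(Y)\le\sup_{\lambda>0}\Big[e^{-\lambda Y}+\int_0^Y2\lambda\,w(y)\,e^{-\lambda y}e^{\omega(Y-y)}dy\Big],
\]
where $w=\xi$ for $y<\delta$ and $w=1$ otherwise. For $Y<\delta$ the bracket is at most $e^{\omega Y}$, since $2\xi\le1$. For $Y\ge\delta$ it equals
\[
\beta'e^{\omega Y}+(1-\beta)e^{-\lambda Y},\qquad
\beta=\frac{2\lambda}{\lambda+\omega},\qquad\beta'=\beta\big[\xi+(1-\xi)e^{-(\lambda+\omega)\delta}\big].
\]
Clearly $\beta'\le\beta$, and the definition of $\kappa_\xi$ with $x=(\lambda+\omega)\delta$ gives $\beta'\le1$. The expression is thus at most $e^{\omega Y}$ both for $\beta\ge1$ and for $\beta<1$. This proves Eq.~(\ref{master}).

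For $\xi=0$ the maximum lies at the root $x_0=0.3748\ldots$ of $(1+x)e^x=2$, and $\kappa_0=x_0^2/(1+x_0)<0.103$. Our third main result is therefore
\begin{equation}
\boxed{\ \sigma_\delta\le\sigma_*\exp(0.103\,Y/\delta)\ }
\label{bound}
\end{equation}
for every energy, gluon mass and coupling.

For $\alpha_s=0.2$ the full ladder has $\Delta=0.53$. The cut $\delta=1$ lowers this exponent by at least a factor of five, whereas the numerical estimate quoted in Ref.~\cite{HKK2} is a factor of about two. The prescription of Ref.~\cite{Schmidt}, which also removes virtual corrections, gives $0.37$.

Short intervals can also be counted. We apply Jensen's inequality to Eq.~(\ref{boot}) with $F=2^{-n}$, and to Eq.~(\ref{master}) with $\kappa_{1/2}=\max_x x/(1+e^x)<0.279$. This gives
\begin{equation}
\av n\ge\frac{\log(\sigma/\sigma_*)}{\log2},\qquad
\av{n_<}\ge\frac{\log(\sigma/\sigma_*)-0.279\,Y/\delta}{\log2}\,.
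\label{jensen}
\end{equation}
Whenever the exponent of the cross section exceeds $0.279/\delta$, the mean number of intervals shorter than $\delta$ grows at least linearly with $Y$.

\medskip
The failure of multiregge kinematics seen in Ref.~\cite{HKK} is thus unavoidable in the ladder of Eq.~(\ref{ladder}). It follows from the bootstrap relation whenever the intercept is large, and no choice of running coupling removes it. Our results concern a single leading logarithmic ladder, without energy conservation or saturation. Eqs.~(\ref{airy}), (\ref{massless}) and (\ref{share}) are limits at fixed coupling, and we have not estimated how fast they are approached. For a running coupling we have obtained the bounds (\ref{master})--(\ref{jensen}), but not the intercept itself. An extension to higher orders would need a positive resummed kernel, since truncation at next-to-leading order destroys the probabilistic interpretation \cite{PSY}.

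\begin{thebibliography}{99}
\small
\bibitem{BFKL} E.A. Kuraev, L.N. Lipatov and V.S. Fadin, Sov. Phys. JETP {\bf 44} (1976) 443; {\bf 45} (1977) 199; Ya.Ya. Balitskii and L.N. Lipatov, Sov. J. Nucl. Phys. {\bf 28} (1978) 822.
\bibitem{HKK} L.P.A. Haakman, O.V. Kancheli and J.H. Koch, hep-ph/9610528.
\bibitem{MC} C.R. Schmidt, Phys. Rev. Lett. {\bf 78} (1997) 4531; L.H. Orr and W.J. Stirling, Phys. Rev. {\bf D56} (1997) 5875; M.A. Braun {\it et al.}, hep-ph/0111286; G. Chachamis and A. Sabio Vera, arXiv:1512.03603.
\bibitem{Ryskin} M.G. Ryskin, Sov. J. Nucl. Phys. {\bf 32} (1980) 133; V. Del Duca, M.E. Peskin and W.-K. Tang, Phys. Lett. {\bf B306} (1993) 151.
\bibitem{EW} C. Ewerz and B.R. Webber, hep-ph/9907430.
\bibitem{ASS} G.H. Arakelyan, Yu.M. Shabelski and A.G. Shuvaev, arXiv:2003.03275.
\bibitem{Poisson} C. Contreras, J. Garrido and E. Levin, arXiv:2603.21775; M.A. Braun, arXiv:2608.12923.
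\bibitem{MO} G. Marchesini and E. Onofri, JHEP {\bf 07} (2004) 031.
\bibitem{PSY} A. Prygarin, C.C. Madjuogang Sandeu and K. Shekh Yusuf, arXiv:2609.18269.
\bibitem{LLS} E. Levin, L. Lipatov and M. Siddikov, arXiv:1401.4671.
\bibitem{MFR} M.F. McDermott, J.R. Forshaw and G.G. Ross, hep-ph/9501311.
\bibitem{Schmidt} C.R. Schmidt, hep-ph/9901397, and the earlier work of Andersson {\it et al.} and Lipatov cited there.
\bibitem{Braun} M.A. Braun, hep-ph/9408261.
\bibitem{Nash} J. Nash, Amer. J. Math. {\bf 80} (1958) 931.
\bibitem{Lamperti} J. Lamperti, J. Math. Mech. {\bf 11} (1962) 749.
\bibitem{RY} D. Revuz and M. Yor, {\em Continuous Martingales and Brownian Motion}, 3rd ed., Springer (1999), Chapters XI and XII.
\bibitem{Janson} S. Janson, Probab. Surveys {\bf 4} (2007) 80, arXiv:0704.2289.
\bibitem{KNO} Z. Koba, H.B. Nielsen and P. Olesen, Nucl. Phys. {\bf B40} (1972) 317.
\bibitem{PW} M. Perman and J.A. Wellner, Ann. Appl. Probab. {\bf 6} (1996) 1091.
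\bibitem{HKK2} L.P.A. Haakman, O.V. Kancheli and J.H. Koch, hep-ph/9707262, Section 2.
\end{thebibliography}
\end{document}
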